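\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hyp}[lemma]{Hypothesis}
\newtheorem{mtheorem}{Theorem}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\par\medskip\noindent(#1)\ \ \emph{#2}\par\medskip\noindent}

\title{The Classification of Minimal $2$-Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A saturated fusion system is minimal if it has no non-trivial normal $p$-subgroup, while all its $p$-local subsystems are solvable in the sense of Aschbacher. Henke determined the minimal $2$-fusion systems whose full parabolics lie in a common proper saturated subsystem. We remove this hypothesis and determine all minimal $2$-fusion systems. None of them is exotic.
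\end{abstract}

\section{Introduction}

Thompson's work on N-groups \cite{Th}, later extended to the simple groups with solvable $2$-local subgroups, served as a model for the classification of the finite simple groups. Treatments by the amalgam method are due to Stellmacher \cite{St} and to Hayashi and Tanaka \cite{HT}.

For saturated fusion systems there are two notions of solvability, and hence two versions of the N-group problem. Aschbacher \cite{A16} solved the narrower one by classifying the \emph{N-systems}, the $2$-fusion systems whose local subsystems come from solvable groups. We are concerned with the wider notion, introduced in \cite{A11}. A saturated fusion system $\F$ on a $p$-group $S$ is \emph{solvable} if $O_p(\F/R)\neq1$ whenever $R<S$ is strongly closed. The corresponding analog of an N-group was defined by Henke \cite{H11}.

\begin{definition}
A saturated fusion system $\F$ on a $p$-group $S\neq1$ is \textbf{minimal} if $O_p(\F)=1$ and the normalizer of each non-trivial fully normalized subgroup is solvable. The \textbf{parabolics} of $\F$ are the subsystems $N_\F(U)$ with $1\neq U\unlhd S$. A parabolic is \textbf{full} if it contains $N_\F(S)$.
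\end{definition}

Henke \cite[Theorem 3]{H11} classified the minimal $2$-fusion systems in which some proper saturated subsystem contains all full parabolics, and left the general case open. It is not covered by \cite{A16}, because a model of a solvable system may involve any number of groups of Lie rank $1$. More recent results in characteristic $2$ assume from the outset a configuration of rank $2$ (van Beek \cite{vB}) or a large subgroup (Henke and Salati \cite{HS}). We show that minimality alone forces a configuration of rank $2$. Weak BN-pairs are defined in Section~\ref{Am}.

\begin{mtheorem}\label{T1}
Let $\F$ be a minimal $2$-fusion system. Then some proper saturated subsystem contains every parabolic of $\F$, or $\F$ is generated by two parabolics whose models form a weak BN-pair.
\end{mtheorem}

Combined with Henke's theorem, this gives the complete classification.

\begin{mtheorem}\label{T2}
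A saturated fusion system on a $2$-group $S\neq 1$ is minimal if and only if it is isomorphic to $\F_S(G)$, where $S\in Syl_2(G)$ and one of the following holds.
\begin{itemize}
\item[(a)] $G\cong L_2(r)$ or $PGL_2(r)$ with $r\equiv\pm1\pmod 8$.
\item[(b)] $S$ is semidihedral, and $G\cong L_3(3)$ or $G$ is an extension of $L_2(r^2)$ of degree $2$, with $r$ odd.
\item[(c)] $G_0\leq G\leq Aut(G_0)$ and $|G:G_0|$ is odd, where $q\geq2$ is a power of $2$ and $G_0$ is
$$L_3(q),\ Sp_4(q),\ U_4(q),\ U_5(q),\ G_2(q),\ {}^3D_4(q)\ \mbox{ or }\ {}^2F_4(q).$$
\item[(d)] $G_0\leq G\leq Aut(G_0)$, where $G_0=L_3(q)$ or $Sp_4(q)$ for a power $q\geq4$ of $2$, the index $|G:G_0|$ is twice an odd number, and $S$ interchanges the two classes of maximal parabolic subgroups of $G_0$.
\item[(e)] $G$ is $Aut(A_6)$, $Aut(L_3(3))$, $G_2(2)'$, ${}^2F_4(2)'$, $M_{12}$, $Aut(M_{12})$, $J_2$ or $J_3$.
\end{itemize}
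In particular, no minimal $2$-fusion system is exotic.
\end{mtheorem}

We do not treat odd primes. There the last assertion fails, as the examples of Ruiz and Viruel \cite{RV} show. The proof uses neither \cite{A16} nor the classification of the finite simple groups. Unlike \cite{H11}, it does use Goldschmidt's theorem on strongly closed abelian subgroups \cite{Go74}.

The basic tool is Corollary~\ref{link}: two subgroups which are \emph{linked} cannot lie in a common local subgroup. With it we show in Sections~\ref{PU}--\ref{b2} that a certain maximal local subgroup acts on a natural or orthogonal module for a group $SL_2(2^n)$, and we restrict the local subgroups outside it. The resulting amalgams are identified by \cite{DS} and \cite{vB}.

Several techniques are borrowed. The intersection argument in Section~\ref{secM} and parts of Section~\ref{b2} are modelled on \cite{St}. Lemma~\ref{odd} is a variant of the $qrc$-lemma of Meierfrankenfeld and Stellmacher (see \cite{AS}). Section~\ref{b1} starts from a construction familiar from \cite{MSS}. Lemma~\ref{Baum} is Baumann's argument \cite{Ba}, and the term ``Baumann component'' is adapted from \cite{MPS}.

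Group theoretic notation follows \cite{KS}. Properties of the known simple groups are taken from \cite{GLS,Atlas}. For a $2$-group $X$ we put $\Omega Z(X)=\Omega_1(Z(X))$. We write $\A(X)$ for the set of elementary abelian subgroups of largest order, $J(X)=\<\A(X)\>$ and $B(X)=C_X(\Omega Z(J(X)))$. For a finite group $K=O^2(K)$ we put
$$K^\flat:=[O_2(K),K].$$
Then $K^\flat=[K^\flat,K]$. If $K$ and a $2$-group $X$ normalize each other, then $[X,K]\leq K^\flat$.

\section{Fusion systems and localities}

The \emph{Bender groups} are the simple groups $L_2(2^n)$, $Sz(2^n)$ and $U_3(2^n)$. We use this name also for the quasisimple groups $SU_3(2^n)$. The \emph{Goldschmidt groups} are the simple Bender groups, $L_2(r)$ for $r\equiv\pm3\pmod 8$ with $r>5$, $J_1$, and the simple groups ${}^2G_2(3^n)$. Call a finite group a \emph{$\G$-group} if its non-abelian composition factors are Goldschmidt groups. This holds if and only if its $2$-fusion system is solvable. Solvable systems are constrained, and their saturated subsystems are solvable; see \cite{Go74} and \cite[Section 15]{A11}. Sections of $\G$-groups are $\G$-groups.

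\textbf{From now on $\F$ is a minimal fusion system on a $2$-group $S$.} By \cite[Theorem A]{H19}, which rests on \cite{Ch}, there is a linking locality over $\F$ whose objects are the non-trivial subgroups of $S$. We work inside this locality and need only the following facts.

For $1\neq U\leq S$, the normalizer $N(U)$ is a finite $\G$-group of characteristic $2$. It is a model for $N_\F(U)$ if $U$ is fully normalized. If $U^g\leq S$, then conjugation by $g$ is an isomorphism $N(U)\to N(U^g)$, and its restriction to $U$ lies in $\F$. We write $C(U)=C_{N(U)}(U)$. By a subgroup of the locality we mean a subgroup of some $N(U)$. A \emph{parabolic subgroup} is one containing $S$. It has characteristic $2$ and Sylow $2$-subgroup $S$.

\begin{definition}
A \textbf{level function} on a group $H$ assigns a non-negative integer to each $2$-element, is constant on conjugacy classes, and has the following property. For each finite $2$-subgroup $X$, the elements of level at most $i$ form a subgroup $X_{(i)}$, with $X_{(0)}=1$ and $X_{(i+1)}/X_{(i)}$ abelian.
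\end{definition}

\begin{lemma}\label{lev}
\begin{itemize}
\item[(a)] Each $N(U)$ has a level function.
\item[(b)] Let $G_1,G_2$ be subgroups of the locality and $B=G_1\cap G_2$. Suppose that $S\cap G_1\in Syl_2(G_1)$ and $S\cap B\in Syl_2(G_2)$. Then, in $G=G_1*_BG_2$, the centralizer of each involution has a level function.
\end{itemize}
\end{lemma}

\begin{proof}
A solvable system on $T$ has a chain $1=T_0<\dots<T_n=T$ of strongly closed subgroups with abelian factors. For (a), let the level of $x$ be the least $i$ such that $x$ is conjugate into $T_i$.

In (b), Robinson's theorem \cite[Theorem 7.2]{H11} shows that every finite $2$-subgroup of $G$ is conjugate into $S\cap G_1$, and that $\F_{S\cap G_1}(G)\subseteq\F$. Given an involution $z\in G$, we can therefore fix a fully centralized $z_0\in S$ and map each finite $2$-subgroup of $C_G(z)$ containing $z$ into $C_S(z_0)$, with $z\mapsto z_0$, by a conjugation followed by an $\F$-morphism. Two such maps differ by a morphism of $C_\F(z_0)$. So we may pull back the levels from this solvable system.
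\end{proof}

\begin{lemma}\label{drop}
Let $H$ have a level function, let $H_1\leq H$ be finite, and let $K=O^2(K)\unlhd H_1$. Suppose $K$ lies in the subgroup generated by the $2$-elements of $H_1$ of level at most $i+1$. Then all elements of $K^\flat$ have level at most $i$.
\end{lemma}

\begin{proof}
Put $X=O_2(K)$ and let $y\in H_1$ have level at most $i+1$. Working in $X\<y\>$ we get $[X,y]\leq X_{(i+1)}$ and $[X_{(i+1)},y]\leq X_{(i)}$. Hence $K=O^2(K)$ centralizes $X/X_{(i)}$.
\end{proof}

\begin{definition}
Let $K=O^2(K)$ and $L=O^2(L)\neq1$ be subgroups of the locality. We write $K\to L$ if $L=[L,Y]$ for some $Y\leq K^\flat$ normalizing $L$. We call $K$ and $L$ \textbf{linked} if $K\to L$ and $L\to K$.
\end{definition}

\begin{corollary}\label{link}
Two linked subgroups do not normalize a common non-trivial subgroup of $S$.
\end{corollary}

\begin{proof}
Otherwise, by Lemma~\ref{drop}, the highest level in $K^\flat$ is both larger and smaller than the highest level in $L^\flat$.
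\end{proof}

\section{Irreducible subgroups}

\begin{definition}
Let $T\leq S$ normalize $K=O^2(K)\neq1$, with $K=[K,T]$.
\begin{itemize}
\item $K$ is \textbf{$T$-primitive} if $K/O_2(K)$ is either a group of odd prime power order on whose Frattini quotient $T$ is irreducible, or a product of components permuted transitively by $T$.
\item $K$ is \textbf{irreducible} if $T=S$ and each normal subgroup of $KS/O_2(KS)$ contains the image of $K$ or lies in the Frattini subgroup.
\item An irreducible $K$ is \textbf{central} if it centralizes $\Omega Z(O_2(KS))$.
\end{itemize}
\end{definition}

An $S$-primitive subgroup is irreducible. So is $O^2(P)$, if $S$ is not normal in $P$ and lies in a unique maximal subgroup of $P$ \cite[Lemma 4.2]{H11}. Hence a parabolic subgroup $H$ is generated by $N_H(S)$ and irreducible subgroups.

We use the following without reference. Let $K$ be irreducible. If $K\not\leq N\unlhd KS$, then $S\cap N\unlhd KS$. If $Y\unlhd S$ and $Y\not\leq O_2(KS)$, then $K=[K,Y]$. Thus, for irreducible $L$, we have $L\to K$ if and only if $L^\flat\not\leq O_2(KS)$. If $Y\leq\Omega Z(O_2(KS))$ is normal in $KS$ and $[Y,K]\neq1$, then $C_S(Y)=O_2(KS)$ and $O_2(KS/C_{KS}(Y))=1$.

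\begin{lemma}\label{lift}
Let $H$ be a parabolic subgroup and $N\unlhd H$ with $O_2(H/N)=1$. Let $\B(H,N)$ be the set of irreducible subgroups of $H$ whose image in $H/N$ is $S$-primitive and subnormal.
\begin{itemize}
\item[(a)] Each $S$-primitive subnormal subgroup of $H/N$ is the image of a member of $\B(H,N)$.
\item[(b)] $S\cap N$ is the intersection in $S$ of the groups $O_2(KS)$, $K\in\B(H,N)$, and it contains each $K^\flat$.
\item[(c)] If $N=C_H(Y)$ for an elementary abelian normal $2$-subgroup $Y$, then no member of $\B(H,N)$ is central.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ov H=H/N$ and let $\ov K$ be $S$-primitive and subnormal. Choose $P\geq S$ minimal with image $\ov K\,\ov S$. By a Frattini argument, $C_S(\ov K)=O_2(P)$. The image of $P\cap N$ in $P/O_2(P)$ has odd order, so it lies in the Frattini subgroup by minimality. This gives (a).

A non-trivial normal subgroup $D$ of $\ov S$ acts non-trivially on a component of $\ov H$ or on some $O_r(\ov H)$. In the second case, a minimal $\ov S$-invariant subgroup of $O_r(\ov H)$ not centralized by $D$ is $S$-primitive. This gives (b). In (c), $O_2(KS)$ centralizes $\ov K$, so $[C_Y(O_2(KS)),K]\neq1$ by Thompson's $A\times B$-lemma.
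\end{proof}

\begin{lemma}\label{cen}
Let $K$ be central. Let $K_0=O^2(K_0)\leq K$ be normalized by $O_2(KS)$, with $O_2(K_0)\leq O_2(KS)$. If $K_0$ and a $2$-subgroup $X$ of $KS$ normalize each other, then $K_0$ centralizes $C_X(K_0^\flat)$. In particular, $K$ centralizes $C_S(K^\flat)$.
\end{lemma}

\begin{proof}
The actions of $O_2(KS)$ and $K_0$ on $\Omega Z(K_0^\flat)$ commute, and $K_0$ centralizes the fixed points of $O_2(KS)$. By the $A\times B$-lemma, $K_0$ centralizes $\Omega Z(K_0^\flat)$, and hence $Z(K_0^\flat)$. Now use $[C_X(K_0^\flat),K_0]\leq Z(K_0^\flat)$. For the last statement note that $C_S(K^\flat)\leq O_2(KS)$.
\end{proof}

\begin{lemma}\label{Gold}
Let $K$ be $S$-primitive and non-solvable. Let $U_1,\dots,U_n$ be the Sylow $2$-subgroups which $S$ determines in the components of $K/O_2(K)$. Suppose $X\unlhd S$ is normalized by $N_K(S\cap K)$ and $X\not\leq O_2(KS)$. Then $X$ acts on $K/O_2(K)$ as $\prod U_j$ or as $\prod Z(U_j)$. If the components are not Bender groups, then $X$ fails to be normal in some parabolic subgroup $H<KS$. Unless the components are $J_1$, this $H$ can be taken solvable.
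\end{lemma}

\begin{proof}
Since $[X,N_K(S\cap K)]$ is a $2$-group, $X$ normalizes each component and induces on it a subgroup of $U_j$. The normalizer of $U_j$ is irreducible and non-trivial on $Z(U_j)$, and also on $U_j/Z(U_j)$ if $U_j$ is non-abelian. This gives the first claim.

Suppose the components are not Bender groups. Then $U_j$ is abelian. Take an $S$-orbit of involutions $t_j\in U_j$, one in each component. Then $U_j$ is not normal in the centralizer of $t_j$. In $L_2(r)$ and ${}^2G_2(3^n)$, this centralizer contains a cyclic subgroup of odd order which is normalized by the stabilizer of the component in $S$, and is not centralized by $U_j$.
\end{proof}

\section{FF-modules}

Modules are over $GF(2)$, and $q,k$ denote powers of $2$. A subgroup $A$ is an \emph{offender} on $Y$ if $A/C_A(Y)$ is a non-trivial elementary abelian $2$-group and $|Y/C_Y(A)|\leq|A/C_A(Y)|$. If $Y$ is an elementary abelian normal subgroup of a $2$-group $X$, then each member of $\A(X)$ centralizes $Y$ or is an offender on it. The next result is the general FF-module theorem \cite[Theorems 1 and 2]{MS}, specialized to $\G$-groups.

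\begin{theorem}[Meierfrankenfeld, Stellmacher]\label{FF}
Let $H$ be a $\G$-group with $O_2(H)=1$, and let $Y$ be a faithful $H$-module. The offenders generate a direct product $J=J_1\times\dots\times J_n$, with $Y=[Y,J]C_Y(J)$ and $[Y,J_i,J_j]=1$ for $i\neq j$. For each $i$, one of the following holds.
\begin{itemize}
\item $J_i\cong SL_2(q)$, and $[Y,J_i]$ is a natural module modulo its fixed points.
\item $J_i\cong S_5$, and $[Y,J_i]$ is the $4$-dimensional summand of the permutation module.
\end{itemize}
The offenders are the elementary abelian groups generated by Sylow $2$-subgroups of factors $SL_2(q)$ and by transpositions of factors $S_5$. Each offender $A$ satisfies $|Y/C_Y(A)|=|A|$.
\end{theorem}

In \cite{MS} the result is formulated for best offenders. As no offender on the listed modules satisfies the strict inequality, here all offenders are best offenders, and they split along the factors.

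Fix $T\in Syl_2(H)$. We define a set $\E$ of subgroups $E$, each with a subgroup $U_E\leq T$. A factor $SL_2(q)$ contributes $E=O^2(J_i)$, with $U_E=T\cap J_i$. A factor $S_5$ contributes two members, one for each transposition $t\in T\cap J_i$. Here $U_E=\<t\>$, and $E$ is the group of order $3$ inverted by $t$ and centralized by the other transposition. Put $Y_E=[Y,E]$ and $Z_E=[Y,U_E]$.

Thus $EU_E\cong SL_2(q)$, and $Y_E$ is natural modulo its fixed points. The offenders in $T$ are the products of groups $U_E$. An element of $T$ centralizing $Z_E$ normalizes $E$ and acts on $Y_E$ as an element of $U_E$. An element of $T$ centralizing $O^2(J_i)$ centralizes $[Y,J_i]$.

\begin{lemma}\label{fix}
If $J\neq1$, then $O^2(J)$ does not centralize $C_Y(T)$.
\end{lemma}

\begin{proof}
If $[Y,J_1]$ is irreducible, take $1\neq y\in[Y,J_1]$ fixed by $N_T(J_1)$. Otherwise $J_1=E\cong SL_2(q)$ with $q>2$, and we take such a $y$ in $[Z_E,N_E(U_E)]$. The product of the $T$-conjugates of $y$ is not centralized by $O^2(J_1)$.
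\end{proof}

The \emph{orthogonal module} for $SL_2(q^2)\cong\Omega_4^-(q)$ has order $q^4$ and trivial first cohomology. The following well known facts come from Steinberg's tensor product theorem.

\begin{lemma}\label{small}
Let $H$ be a Bender group whose Sylow $2$-subgroups have centre of order $k$. Let $a\in H$ be an involution and $Y$ a non-trivial irreducible module.
\begin{itemize}
\item[(a)] If $H\cong SL_2(k)$, then $|[Y,a]|^2=|Y|\geq k^2$, with equality only if $Y$ is natural or orthogonal.
\item[(b)] Otherwise $|[Y,a]|\geq k^2$. If $H$ is unitary, then $|Y|\geq k^6$, with equality only for the natural $SU_3(k)$-module.
\end{itemize}
\end{lemma}

We also use an elementary fact. If $t$ is a transvection and $D=[D,t]\neq1$ is a linear group of odd order on $Y$, then $|D|=3$ and $|[Y,D]|=4$.

\section{Pushing up}\label{PU}

\begin{definition}
Let $B\leq S$. A \textbf{Baumann component} over $B$ is a subgroup $E=O^2(E)$ normalized by $B$, together with an elementary abelian normal $2$-subgroup $V_E=[V_E,E]$ of $EB$, such that the following hold.
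\begin{itemize}
\item[(i)] $EB$ induces $SL_2(q)$ on $V_E$, the module $V_E/C_{V_E}(E)$ is natural, and $[V_E,J(B)]\neq1$.
\item[(ii)] $E^\flat\leq Q_E:=C_B(V_E)\unlhd EB$.
\item[(iii)] $E\leq\<B,B^x\>$ whenever $x\in EB$ and $B,B^x$ induce different groups on $V_E$.
\end{itemize}
\end{definition}

In this situation $Z_E:=[V_E,B]$ has index $q$ in $V_E$ and contains $C_{V_E}(E)$. For $y\in B\setminus Q_E$ we have $C_{V_E}(y)=Z_E$ and $E\leq\<y^{EB}\>$. If $A\in\A(B)$, then $V_E(A\cap Q_E)\in\A(B)$.

\begin{lemma}\label{Baum}
Let $L$ be irreducible and non-central, and put $Y=[\Omega Z(O_2(LS)),L]$. Let $L^\flat\leq X\unlhd S$ with $J(X)\not\leq O_2(LS)$. Then there is a Baumann component $E$ over $B(X)$ with $L=\<E^S\>$, $L^\flat=\<(E^\flat)^S\>$ and $Y=\<V_E^S\>$. If $Q_E\unlhd S$, then $Y=V_E$.
\end{lemma}

\begin{proof}
Put $P=LS$ and apply Theorem~\ref{FF} to $\ov P=P/C_P(Y)$. Then $\ov L=\<\E\>$, the group $S$ is transitive on $\E$, and $J(X)$ induces the product of all the groups $U_{\ov E}$. Since $B(X)$ centralizes $[Y,J(X)]$, it lies in $X_0=J(X)C_X(Y)$.

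Fix $\ov E\in\E$. Choose $G$ minimal such that $X_0\leq G\leq LX_0$ and $\ov G=\ov E\,\ov{X_0}$. Put $E=O^2(G)$, $V_E=[Y,E]$ and $Q_0=C_{X_0}(V_E)$. A Frattini argument gives $Q_0(G\cap O_2(P))\unlhd G$. Hence $[Q_0,E]\leq E^\flat\leq L^\flat\leq Q_0$. If $X_0$ and $X_0^x$ induce different groups on $V_E$, where $x\in G$, then they generate $G$. Therefore $D=\<J(X),J(X)^x\>$ contains $E$.

Take $A\in\A(X)$ with $A\not\leq Q_0$, and put $Z_0=\Omega Z(J(X))$. Then
$$Z_0\leq\Omega Z(J(Q_0))\leq V_E(A\cap Q_0).$$
So $[\Omega Z(J(Q_0)),A]\leq V_E$, and hence $W=Z_0V_E$ is normal in $G$. As $|W:Z_0|=q$, we get $|W:C_W(D)|\leq q^2$ and $W=V_EC_W(D)$. Thus $E^\flat$ centralizes $Z_0$ and lies in $B(X)$. So $E$ is a Baumann component.

Irreducibility gives $L=\<E^S\>$. Since $[O_2(P),G]\leq X_0$, the group $O_2(P)$ normalizes $E$, and this gives the formula for $L^\flat$. If $Q_E\unlhd S$, then $Q_E$ centralizes $Y$, so $|\E|=1$.
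\end{proof}

\begin{proposition}\label{two}
Let $E$ and $F$ be Baumann components over $B$.
\begin{itemize}
\item[(a)] If $E^\flat\leq Q_F$, then $[V_F,E]\leq V_E$.
\item[(b)] If $E^\flat\not\leq Q_F$, then $[V_E,V_F]\neq1$, and $B$ has exactly two maximal elementary abelian subgroups, namely $Q_E$ and $Q_F$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $D=Q_E\cap Q_F$, so that $B'\leq D$.

In (a) we have $V_EV_F\leq D\unlhd EB$. Choose $A\in\A(B)$ with $A\not\leq Q_E$, if possible inside $Q_F$. If $A\not\leq Q_F$, then $V_F(A\cap Q_F)$ lies in $Q_E$ and so contains $V_E$. Comparing centralizers in $A$, we then get $A\cap Q_E=A\cap Q_F$. In both cases $V_E(A\cap Q_E)\in\A(D)$. Hence $[\Omega Z(J(D)),A]\leq V_E$, and (a) follows.

We prove (b) by induction on $|B|$. Suppose first that $[V_E,V_F]\neq1$. Then $B=V_FQ_E=V_EQ_F$, so $Q_E=V_ED$ and $Q_F=V_FD$. Moreover $E$ and $F$ are linked. Hence $\Phi(Q_E)=\Phi(D)=\Phi(Q_F)$ is trivial. As $C_{Q_E}(y)=D$ for $y\in Q_F\setminus D$, each involution of $B$ lies in $Q_E$ or $Q_F$. So we assume $[V_E,V_F]=1$ and seek a contradiction.

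\step{1}{$E$ does not normalize $V_EV_F$.}
Otherwise $D\unlhd EB$, and $E\leq\<B^E\>$ centralizes $Q_E/D$. This gives $E^\flat\leq Q_F$.

\step{2}{$E$ and $F$ are linked.}
Assume instead that $F^\flat\leq Q_E$. As in (a), $[\Omega Z(J(Q_E)),E]\leq V_E$. So $[V_F,J(Q_E)]\neq1$ by (1). Hence $F$ and its $E$-conjugates are Baumann components over $Q_E$. No two of them are in case (b), since $E=O^2(E)$ cannot interchange the only two maximal elementary abelian subgroups of $Q_E$. By (a), the group $Y=\<V_F^E\>$ is therefore elementary abelian with $[Y,F]=V_F$. So $H=\<E,F,B\>$ lies in $N(Y)$.

Let $\wh Y$ be the $H$-chief factor of $Y$ on which $F$ acts non-trivially, and put $\ov H=H/C_H(\wh Y)$. Then $\ov E\neq1$, because $F=[F,E^\flat]$. Thus $C_B(\wh Y)$ lies in $D$ and is normal in $EB$, so it centralizes $Y$. Consequently each member of $\A(B)$ centralizes $\wh Y$ or is an offender on it.

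It follows that $\ov E$ and $\ov F$ lie in the group $J$ of Theorem~\ref{FF}. Let $E_i$ and $F_i\neq1$ be their projections to a factor $J_i$. Then $O_2(E_i)\neq1$ and $E_i=O^2(E_i)=[E_i,J(B)]$. This forces $J_i\cong S_5$ and $E_i\cong A_4$. Since $O_2(E_i)$ normalizes $F_i=[F_i,O_2(E_i)]$, we get $F_i\cong A_5$. This is impossible, because the non-central composition factor of $F$ on $Y$ is a natural module. So (2) holds.

Now let $EB*_BFB$ act on its tree. For a vertex $\delta$, let $G_\delta$, $V_\delta$ and $Q_\delta$ be the corresponding conjugates of the groups above. By (2) and Corollary~\ref{link}, the $V_\delta$ do not all commute. Call $(\alpha,\alpha')$ critical if $[V_\alpha,V_{\alpha'}]\neq1$ and the distance $b$ is minimal. Then $b\geq2$, and each of $V_\alpha,V_{\alpha'}$ induces a Sylow $2$-subgroup of $SL_2(q)$ on the other. Label the path by $\alpha,\alpha+1,\dots,\alpha'-1,\alpha'$. Call two neighbours of $\alpha$ opposite if their edge groups induce different groups on $V_\alpha$.

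Let $\alpha-1$ be opposite to $\alpha+1$, so that $G_\alpha=\<G_{\alpha-1}\cap G_\alpha,V_{\alpha'}\>$. If $V_{\alpha-1}\leq Q_{\alpha'-1}$, then $[V_{\alpha-1},V_{\alpha'}]\leq V_\alpha$. This contradicts (1), which by (2) holds also with $E,F$ interchanged. Hence $(\alpha-1,\alpha'-1)$ is critical.

The group $R_1=[V_{\alpha-1},V_{\alpha'-1}]$ is centralized by $G_{\alpha-1}\cap G_\alpha$ and by $V_{\alpha'}$, so $R_1\leq Z(G_\alpha)$. Repeating the step gives $1\neq R_2=[V_{\alpha-2},V_{\alpha'-2}]\leq Z(G_{\alpha-1})$. In particular $[Z_E,F]=1=[Z_F,E]$. If $b>2$, then $V_{\alpha'}$ centralizes $R_2$, and hence so does $G_\alpha$. This contradicts (2), so $b=2$.

Take $u\in V_{\alpha'}\setminus Q_\alpha$ and $v\in V_{\alpha-1}\setminus R_1$, and put $y=vv^u$. Any two opposite neighbours of $\alpha$ form a critical pair, so $1\neq y^2=[v,v^u]\in R_1$. On the other hand, $y\in Q_{\alpha+1}$ is inverted by $u$. So
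$$y^2\in[Q_{\alpha+1},V_{\alpha'}]\leq[V_\alpha,V_{\alpha'}]\leq Z(G_{\alpha+1}).$$
Thus $y^2$ is central in $G_\alpha$ and $G_{\alpha+1}$, contrary to (2).
\end{proof}

\begin{proposition}\label{pair}
Two irreducible subgroups $L,K$ which lie in no common parabolic subgroup are linked.
\end{proposition}

\begin{proof}
Assume $L^\flat\leq X:=O_2(KS)$. No non-trivial characteristic subgroup of $X$ is normalized by $L$. As $\Omega Z(X)$ centralizes $L^\flat$, Lemma~\ref{cen} shows that $L$ is non-central. As $L$ normalizes $X\cap O_2(LS)$, we have $J(X)\not\leq O_2(LS)$.

Take $E$ and $Y$ as in Lemma~\ref{Baum}. The group $\<V_E^{KS}\>$ is not normalized by $L$, hence not by $E$. So Proposition~\ref{two}(b) applies to $E$ and some $KS$-conjugate $F$. Now $K=O^2(K)$ normalizes $Q_E$. So does $S$, since $Y$ lies in $Q_E$ but not in $Q_F$. This is absurd, because $Q_F$ is a $KS$-conjugate of $Q_E$.
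\end{proof}

\section{Amalgams}\label{Am}

An amalgam of finite groups $G_1,G_2$ of characteristic $2$ over $B=G_1\cap G_2$ is a \emph{weak BN-pair} if no non-trivial subgroup of $B$ is normal in both, and there are subgroups $O_2(G_i)\leq G_i^*\unlhd G_i$ with the following properties.
\begin{itemize}
\item $G_i=G_i^*B$, and $G_i^*\cap B$ is the normalizer of a Sylow $2$-subgroup in $G_i^*$.
\item $G_i^*/O_2(G_i)$ is $SL_2(q_i)$, $U_3(q_i)$, $SU_3(q_i)$ or $Sz(q_i)$ for a power $q_i\geq2$ of $2$, or is dihedral of order $10$.
\end{itemize}
The next result is \cite[Theorem A]{DS}, together with the uniqueness of the small amalgams proved in \cite{Go80,Fan}.

\begin{theorem}[Delgado, Stellmacher; Goldschmidt; Fan]\label{DS}
A weak BN-pair is isomorphic to the amalgam of the two maximal $2$-local subgroups over a Sylow $2$-subgroup in a group $X$. Either $X$ is one of $G_2(2)'$, ${}^2F_4(2)'$, $M_{12}$, $Aut(M_{12})$, $J_2$, $Aut(J_2)$, or $X_0\leq X\leq Aut(X_0)$, where $X_0$ is one of the groups $G_0$ in Theorem~\ref{T2}(c) and $X$ preserves both classes of maximal parabolic subgroups.
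\end{theorem}

We also need the solvable case of \cite[Theorem C]{vB} for $p=2$.

\begin{theorem}[van Beek]\label{vB}
Let $G_1,G_2$ be solvable groups of characteristic $2$ with a common Sylow $2$-subgroup $T$, amalgamated over $B=N_{G_1}(T)=N_{G_2}(T)$. Suppose that no non-trivial subgroup of $B$ is normal in both, and that $B/O_2(G_i)$ is strongly embedded in $G_i/O_2(G_i)$ for $i=1,2$. Then the amalgam is a weak BN-pair, or the two groups $G_i/O_2(G_i)$ are $S_3$ and $(3\times3){:}2$.
\end{theorem}

\begin{lemma}\label{ident}
Suppose two parabolic subgroups $G_1,G_2$ form a weak BN-pair, and let $X$ be as in Theorem~\ref{DS}. Then $\F_0=\<\F_S(G_1),\F_S(G_2)\>$ is isomorphic to $\F_S(X)$, and $X$ is listed in Theorem~\ref{T2}(c) or (e).
\end{lemma}

\begin{proof}
The $2$-fusion system of $X$ is generated by those of the two given $2$-local subgroups. For groups of Lie type this follows from the Borel--Tits theorem and Alperin's fusion theorem. For the remaining six groups it follows from their known $2$-local structure; compare \cite[Main Theorem]{vB}. So $\F_0\cong\F_S(X)$ is saturated.

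Each local subsystem of $\F_0$ embeds in one of $\F$. Hence the $2$-local subgroups of $X$ are $\G$-groups. This excludes $Aut(J_2)$, where the centralizer of an outer involution involves $L_3(2)$. If $|X:X_0|$ is even, then $X$ contains an involutory field automorphism, or a graph automorphism if $X_0$ is unitary. Its centralizer involves a group $L_3(q_0)$, $Sp_4(q_0)'$, $G_2(q_0)'$ or ${}^3D_4(q_0)$, and so is not a $\G$-group.
\end{proof}

\begin{proposition}\label{nc}
Suppose two non-central irreducible subgroups $L,K$ lie in no common parabolic subgroup. Then the second conclusion of Theorem~\ref{T1} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{pair}, $L$ and $K$ are linked. We may assume $J(S)\not\leq O_2(LS)$. By Lemma~\ref{Baum}, $L^\flat\leq B:=B(S)$. So $B$ does not centralize $\Omega Z(O_2(KS))$, and hence $J(S)\not\leq O_2(KS)$.

Lemma~\ref{Baum} now gives Baumann components $E\leq L$ and $F\leq K$ over $B$ with $E^\flat\not\leq Q_F$. By Proposition~\ref{two}, $A_1=Q_E$ and $A_2=Q_F$ are the maximal elementary abelian subgroups of $B$. As in the proof of Proposition~\ref{pair}, they are normal in $S$. Hence $V_E\unlhd LS$ and $V_F\unlhd KS$.

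Put $S_0=C_S(V_EV_F)$. As $Z_E=Z_F$, we have $O_2(LS)=V_ES_0$ and $O_2(KS)=V_FS_0$. So $\Phi(S_0)$ is normalized by $L$ and $K$, and is trivial. Thus $O_2(LS)=A_1$ and $O_2(KS)=A_2$.

Put $G_i=N(A_i)$. Then $O_2(G_i)=A_i=C(A_i)$. Apply Theorem~\ref{FF} to $G_1/A_1$ acting on $A_1$. The image of $L$ lies in $J$, is normalized by $S$, and has trivial centralizer in $S/A_1$. It has a single non-central composition factor, which is natural. Therefore $J=LB/A_1$. So $LB\unlhd G_1$, and likewise $KB\unlhd G_2$. Since $G_1\cap G_2=N(B)$, we have a weak BN-pair.

In Lemma~\ref{ident} the group $X_0$ is then $L_3(q)$ or $Sp_4(q)$, and $S=A_1A_2$. Any centric subgroup $P\neq A_1,A_2$ has $\Omega Z(P)=Z(S)\geq S'$, so it is not essential. By Alperin's fusion theorem, $\F=\F_0$.
\end{proof}

\section{A maximal local subgroup}\label{secM}

In view of Proposition~\ref{nc}, we assume the following until the end of the proof of Proposition~\ref{BN}.

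\begin{hyp}\label{Hyp}
No parabolic subgroup contains all the others. Any two non-central irreducible subgroups lie in a common parabolic subgroup.
\end{hyp}

Put $Z=\Omega Z(S)$, $C=N(Z)$ and $Q=O_2(C)$. Central irreducible subgroups lie in $C$, so non-central ones exist. Let $R$ be the intersection of the groups $O_2(LS)$ over all non-central irreducible $L$, and put
$$V=\Omega Z(R),\qquad M=N(V),\qquad \ov M=M/C(V).$$

\begin{lemma}\label{M}
$M$ contains $N(S)$ and all non-central irreducible subgroups. Moreover $C_S(V)=R$ and $O_2(\ov M)=1$.
\end{lemma}

\begin{proof}
Let $L$ be non-central and let $H\geq LS$ be a parabolic subgroup. Put $Y_L=\Omega Z(O_2(LS))$ and $N_L=C_H(\<Y_L^H\>)$. Here $\<Y_L^H\>\leq\Omega Z(O_2(H))$. The preimage of $O_2(H/N_L)$ does not contain $L$, so its intersection with $S$ centralizes $Y_L$. Hence $O_2(H/N_L)=1$, and Lemma~\ref{lift} gives
\begin{equation}\tag{$*$}
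R\leq S\cap N_L\leq O_2(LS).
\end{equation}
Let $K$ also be non-central, and choose $H\geq\<L,K,S\>$. Then $S\cap N_L\cap N_K$ is normalized by $K$, so $\<R^K\>\leq O_2(LS)$. As $L$ was arbitrary, $K$ normalizes $R$.

It follows that $R=O_2(N(R))$, and so $Y_L\leq V$ for all $L$. Thus the preimage of $O_2(\ov M)$ contains no $L$, and it meets $S$ in $R$.
\end{proof}

Put $\B=\B(M,C(V))$. For irreducible $K$, put $\B_K=\{L\in\B:K\to L\}$.

\begin{lemma}\label{BK}
Let $K\not\leq M$ be irreducible. Then $K$ is central and $\B_K\neq\emptyset$. Each $L\in\B_K$ is linked with $K$, and satisfies $C_S(L)=1$ and $L=[L,Q]$. It centralizes $C(V)/O_2(M)$, and it is $S$-primitive and subnormal in $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{M}, $K$ is central. Assume $R\leq O_2(KS)$. For $L\in\B$ we have $L^\flat\leq R$, so $L$ and $K$ lie in a parabolic subgroup $H$ by Proposition~\ref{pair}. By $(*)$, $\<R^K\>\leq O_2(KS)\cap N_L\leq O_2(LS)$. Hence $K\leq N(R)\leq M$, a contradiction. So $K=[K,R]$.

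If now $L\in\B$ and $K$ lie in a parabolic subgroup, then $(*)$ gives $K\leq N_L$ and $K^\flat\leq O_2(LS)$. Therefore each $L\in\B_K$ is linked with $K$. In particular $C_Z(L)=1$, and so $C_S(L)=1$. By Lemma~\ref{cen} we have $K^\flat\not\leq R$, so $\B_K\neq\emptyset$.

Assume $Q\leq O_2(LS)$ for some $L\in\B_K$. Put $Y=\Omega Z(O_2(LS))$ and $X=O_2(C(Y))$. Then $Z\leq Y\leq Z(Q)$ and $Q\leq X\leq S$. Let $K_0\in\B(C,Q)$. If $K_0$ is central, then $K_0\leq C(Y)$ by Lemma~\ref{cen}, so $X\leq O_2(K_0S)$. If not, then $K_0=[K_0,S]$ still centralizes $Z$. By Lemma~\ref{fix}, $S$ then contains no offender on $\Omega Z(O_2(K_0S))\leq Q$, so $J(X)\leq O_2(K_0S)$. Hence $J(X)\leq Q$. Now $L$ and $K$ both normalize $J(X)=J(Q)$, a contradiction.

Thus $L=[L,Q]$. Since $[C(V),Q]\leq Q\cap C(V)\leq O_2(M)$, the remaining claims follow.
\end{proof}

Let $\mathcal P$ be the set of parabolic subgroups which are minimal subject to not lying in $M$. Fix $P\in\mathcal P$. Then $K=O^2(P)$ is irreducible. Put
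$$L^*=\<L^M:L\in\B_K\>,\qquad R_0=V[O_2(M),L^*],\qquad T=O_2(P)R_0.$$
Thus $[R,L^*]\leq R_0\unlhd M$ and $R_0\not\leq O_2(P)$. Also $Q\leq T\unlhd P\cap M$. By Lemma~\ref{lift}(b), $\ov{K^\flat}$ acts faithfully on $\ov{L^*}$.

\begin{lemma}\label{K1}
There is a $T$-primitive subgroup $K_1=[K_1,R_0]$ of $K$, with $O_2(K_1)\leq O_2(P)$ and $K=\<K_1^S\>$, which has the following properties. Put
$$P_1=K_1T,\quad B=P_1\cap M,\quad Q_1=O_2(P_1),\quad \wt{P_1}=P_1/Q_1,\quad V_0=C_V(K_1).$$
\begin{itemize}
\item[(a)] $Q_1\leq T$, and one of the following holds.
\begin{itemize}
\item $\wt{P_1}=\wt{K_1}$ is a Bender group with Borel subgroup $\wt B$.
\item $K$ is solvable, and $\wt{K_1}$ is an elementary abelian or special $r$-group. The group $\wt T$ is faithful and irreducible on its Frattini quotient, and $\wt B=\wt T\times\Phi(\wt{K_1})$.
\end{itemize}
\item[(b)] $B$ is the unique maximal subgroup of $P_1$ containing $T$.
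\item[(c)] $C_V(g)\leq V_0$ for every $g\in P_1\setminus B$.
\end{itemize}
\end{lemma}

\begin{proof}
Some $K_0\in\B(P,O_2(P))$ has $R_0\not\leq O_2(K_0S)$. Then $K_0\not\leq M$, so $K=K_0$ is $S$-primitive.

If $K$ is solvable, then $T$ centralizes $\Phi(K/O_2(K))$, as its preimage lies in $M$. Let $K_1$ correspond to a minimal $T$-invariant subgroup of $K/O_2(K)$ not centralized by $T$.

If $K$ is not solvable, then by Lemma~\ref{Gold} its components are Bender groups, and $T$ acts as $\prod U_j$ or $\prod Z(U_j)$. Let $K_1$ correspond to the first component, unless this is unitary and $T$ acts as $\prod Z(U_j)$. In that case take the subgroup $SL_2(k)$ generated by $Z(U_1)$ and one of its conjugates. Now (a) and (b) are clear. As $K_1\not\leq M$, we have $K=\<K_1^S\>$.

In (c), let $w\in C_V(g)$. By (b), $P_1=C_{P_1}(w)O_2(P)$. So $\<w^{P_1}\>\leq V$, and this group is centralized by $\<R_0^{P_1}\>\geq K_1$.
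\end{proof}

We keep this notation. Note that $B$ has the normal Sylow $2$-subgroup $S\cap B$. Let $k$ be the order of $\Omega Z(\wt{S\cap B})$. Thus $k=2$ if and only if $K$ is solvable.

\section{The case $V\not\leq O_2(P)$}\label{b1}

\begin{proposition}\label{orth}
Suppose $V\not\leq O_2(P)$. Then $L:=L^*$ satisfies $L/O_2(L)\cong SL_2(k^2)$, the module $V$ is orthogonal, and $V_0=C_V(S\cap L)$. If $L^\flat\neq V$, then $\wt{P_1}\cong SU_3(k)$ and $\<(V\cap Q_1)^{P_1}\>/V_0$ is its natural module.
\end{proposition}

\begin{proof}
We have $\wt V=\Omega Z(\wt{S\cap B})$, so $V^-=V\cap Q_1$ has index $k$ in $V$. By Lemma~\ref{K1}(c), two distinct $P_1$-conjugates of $V$ meet in $V_0$. Choose $x\in K_1\setminus B$ such that the image of $D=\<V,V^x\>$ in $\wt{P_1}$ is dihedral of order $2r$, $SL_2(k)$ or $Sz(k)$. Put $A=V^x\cap Q_1$ and $K_2=O^2(D)$. Then $[Q_1,D]\leq V^-A$ and $[V^-,A]\leq V_0$.

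\step{1}{For $v\in V\setminus V^-$, the map $a\mapsto[v,a]$ induces an isomorphism from $\ov A\cong A/V_0$ onto $V^-/V_0$. Moreover $\ov A=\ov{K_2^\flat}$ and $C_V(A)=V_0$. The group $A$ is not quadratic on $V$, and $|[V,a]|\leq|\ov A|$ for $a\in A$.}
If $[v,a]\in V_0$, then $a\in V^x\cap V^{xv}=V_0$. This gives the isomorphism, and it follows that $V^-A=K_2^\flat V_0$. In particular $V^-\neq V_0$. By Lemma~\ref{cen}, $C_V(A)\leq V^-$ is centralized by $K_2$, so it equals $V_0$. Hence $[V,A,A]\neq1$. For $a\notin V_0$ we have $|C_V(a)/V_0|\geq|[V,a]V_0/V_0|=k$. This gives the last bound.

\medskip
By (1), $\ov A$ is faithful on $\ov{L^*}$ and $|\ov A|\geq4$. Let $\mathcal N$ be the set of $A$-primitive subnormal subgroups $N$ of $L^*$ with $\ov N\neq1$. It is not empty. Call $N$ \emph{good} if $\ov N$ is a Bender group on which $\ov A$ acts faithfully by inner automorphisms.

\step{2}{Suppose $[R,N]\not\leq V$ for all $N\in\mathcal N$. Then some $N\in\mathcal N$ is good, $\wt{P_1}\cong SU_3(k)$, and $W=\<(V^-)^{P_1}\>/V_0$ is its natural module.}
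Let $Y$ be the direct product of the factors in an $M$-chief series of $R_0/V$. For $a\in A\setminus V_0$, the group $[L^*,a]$ contains a member of $\mathcal N$. So $C_A(Y)=V_0$, and in particular $[R_0,A]\not\leq V$.

The group $W=[W,K_1]$ is elementary abelian, and $[W,v]=V^-/V_0$ for $v\in V\setminus V^-$. If $\wt{K_1}$ is $SL_2(k)$ or $Sz(k)$, then $W=V^-A/V_0$. If $\wt{K_1}$ is abelian, then it is inverted by $v$. In these cases $C_W(v)=V^-/V_0$, which gives $[R_0,A]\leq V$. So $\wt{K_1}$ is unitary or a non-abelian $r$-group.

Put $R_1=N_{R_0}(V^x)$. Then $[R_1,A]\leq A\cap R=V_0$, and so
$$|Y/C_Y(A)|\leq|R_0:R_1V|\leq(|P_1:B|-1)/k.$$
In the unitary case the right side is $k^2$. Three conjugates of $\wt V$ generate $\wt{K_1}$, so $k^6\leq|W|\leq|\ov A|^3$.

In the other case, $\wt{K_1}$ is faithful on $W$. On a suitable irreducible summand it induces an extraspecial group of order $r^{1+2n}$, where $r^{2n}=|P_1:B|$. An abelian subgroup of order $r^n$ inverted by $v$ acts on this summand as on a sum of at least two regular modules. So $|\ov A|\geq2^{r^n-1}\geq(r^{2n}-1)/2$, and the last inequality is strict unless $r^n=3$.

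In both cases $A$ is an offender on $Y$. By Theorem~\ref{FF}, applied to $M/C_M(Y)$, equality holds throughout. This gives the claims on $\wt{P_1}$ and $W$. Then $N_B(V^x)$ is transitive on the non-trivial elements of $A/V_0$. So $A$ maps onto a Sylow $2$-subgroup of a single factor $SL_2(k^2)$ in Theorem~\ref{FF}. This factor is the image of a good member of $\mathcal N$, and (2) is proved.

\medskip
Let $N\in\mathcal N$. Consider an $AV$-invariant subgroup $F=O^2(F)=[F,A]$ of $N$, and put $A_0=C_A(\ov F)$. We call $F$ a \emph{test subgroup} if $[F,A_0]\leq R$ and one of the following holds.
\begin{itemize}
\item $\ov F$ has odd prime order.
\item $\ov F\cong SL_2(2^n)$ or $Sz(2^n)$ is simple, $A$ induces inner automorphisms on it, and for each $a\in A\setminus A_0$ there is $g\in F$ with $\ov F\leq\<\ov A,\ov{a^g}\>$.
\end{itemize}
Since $C_N(V)/O_2(N)$ is central of odd order, every subgroup $\ov F=[\ov F,A]$ of $\ov N$ of one of these shapes lifts to a test subgroup.

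\step{3}{$N$ contains a test subgroup. It can be chosen with $\ov{A_0}=1$ if $N$ is good, and with $\ov{A_0}\neq1$ otherwise.}
If $A$ induces a group of order $2$ on $\ov N$, use the Baer--Suzuki theorem. Suppose $\ov N$ is a Bender group on which $A$ induces a non-cyclic group of inner automorphisms. Then take a minimal simple subgroup containing the corresponding $2$-subgroup of $\ov N$.

In all other cases there is $a\in A$, acting non-trivially on $\ov N$, such that $C_{\ov N}(a)$ contains an $A$-primitive subgroup with trivial $O_2$. For an $r$-group this follows by coprime action. If $a$ moves the components, take the diagonal subgroup. If $\ov N$ is quasisimple, take an outer involution when $\ov N$ is a Bender group, and an inner involution when it is not. Now repeat the argument inside the smaller subgroup. This proves (3).

\medskip
Fix a test subgroup $F$ and put $V'=[V,F]$.

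\step{4}{Let $Y$ be an irreducible $FA$-section of $V$ with $[Y,F]\neq1=[Y,A,A]$. Then $C_Y(a)=C_Y(A)$ for $a\in A\setminus A_0$.}
For suitable $g$ we have $Y=[Y,A][Y,a^g]$ and $C_Y(A)\cap C_Y(a^g)=1$. So $C_Y(a^g)=[Y,a^g]$, and hence $C_Y(a)=[Y,a]\leq C_Y(A)$.

\step{5}{$V'\not\leq V^-$, the groups $F$ and $K_2$ are linked, and $C_V(F)=1$.}
Assume $V'\leq V^-$. Then $[V',A_0]\leq V_0$ is $F$-invariant, and so is centralized by $F=[F,A]$. The three subgroups lemma gives first $[V',A_0]=1$ and then $[V,A_0,F]=1$.

Let $Y$ be an irreducible quotient of $V'$, and let $u\in V'$ map outside $C_Y(A)$. By (1), $u\in[v,a]V_0$ for some $v\in V$ and $a\in A$. As $a$ centralizes $u$, (4) gives $a\in A_0$. But then $[u,A]\leq C_{V'}(F)$, contrary to the choice of $u$.

Hence $V'\not\leq V^-$, so $F\to K_2\to F$. If $C_V(F)\neq1$, then it meets $C_V(A)=V_0$ non-trivially. This contradicts Corollary~\ref{link}.

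\step{6}{If $[R,N]\leq V$, then $\ov{A_0}=1$.}
Assume not. Let $V''$ be the largest $F$-invariant subgroup of $V^-$. It contains $[V,a]$ and $C_V(a)$ for all $a\in A_0\setminus V_0$. Choose $v\in V'\setminus V^-$ whose image in an irreducible quotient of $V'V''/V''$ is not fixed by $A$. By (4), $[v,a]\in V''$ holds only for $a\in A_0$. So (1) gives $V''=V_1V_0$, where $V_1=[V',A_0]=[V_1,F]\neq1$. Moreover $[V_1,A_0]\leq C_V(F)=1$.

Hence $X=A_0V''$ is elementary abelian, and it is generated by the involutions in $A_0V\setminus V$. As $[F,A_0]\leq R$ and $[R,F]\leq V$, the group $F$ normalizes $A_0V$. So $F$ normalizes $X$. Clearly $V$ normalizes $X$ as well.

By (4), $V_1$ is generated by elements $u$ with $C_A(u)\leq A_0$. For such $u$ and $y\in V^x$, the element $a=[u,y]$ lies in $A$. It commutes with $u$, since $ua=u^y$ is an involution. So $a\in A_0$, and $V^x$ normalizes $X$. Thus $F$ and $K_2$ normalize $X$, contrary to (5).

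\medskip
By (2), (3) and (6), we may choose $N$ good and $F$ with $\ov{A_0}=1$. As $|\ov A|\geq4$, the group $\ov F$ is non-abelian simple. By (1), $|[V,a]|\leq|\ov A|\leq2^n$ for $a\in A$. By Lemma~\ref{small} and (5), $\ov F\cong SL_2(2^n)$, $|\ov A|=2^n$, and $V'$ is natural or orthogonal. Since $V^-\leq[V',A]V_0$, the group $A$ is not quadratic on $V'$. So $V'$ is orthogonal, and $V=V'$ because its first cohomology vanishes.

Lemma~\ref{small} now gives $\ov N=\ov F$. Its centralizer in $\ov M$ consists of scalars, so $\ov N\unlhd\ov M$ and $\ov A\in Syl_2(\ov N)$. From $|V/V_0|=k|\ov A|$ we get $2^n=k^2$. As $V_0=C_V(A)$ is normal in $S$, it is centralized by $K$. So $K^\flat$ centralizes the scalars, and $L^*=N$. The last assertion follows from (2).
\end{proof}

\section{The case $V\leq O_2(P)$}\label{b2}

Throughout this section assume $V\leq O_2(P)$. By Lemma~\ref{cen}, $V_0=C_V(K_1^\flat)$.

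\begin{lemma}\label{sub}
Let $L\in\B_K$, and let $F=[F,Q]$ be a $T$-primitive subgroup of $L$ with $O_2(F)\leq O_2(M)$ and $L=\<F^S\>$. Then some $S$-conjugate of $F$ is linked with $K_1$, and $C_V(F)=1$.
\end{lemma}

\begin{proof}
We have $L^\flat=\<(F^\flat)^S\>\not\leq Q_1$, so we may assume $F\to K_1$. Suppose $K_1^\flat$ centralizes $F/O_2(F)$. Then it centralizes $Y=\<Z^F\>\leq V$, so $K_1\leq C(Y)\leq C$. Now $Q$ centralizes $C(Y)/O_2(C(Y))$, and hence so does $F=[F,Q]$. This contradicts $F\to K_1$. So $F$ and $K_1$ are linked. As $C_V(T)\leq V_0$, it follows that $C_V(F)=1$.
\end{proof}

Let $G=L^*B*_BP_1$ act on its tree, with $G_\alpha=L^*B$ and $G_\beta=P_1$. Put
$$Z_\alpha=V,\quad Q_\alpha=C_T(V),\quad Z_\beta=V_0,\quad Q_\beta=Q_1,\quad K_\beta=K_1,\quad V_\beta=\<V^{P_1}\>.$$
These groups are normal in $G_\alpha$ and $G_\beta$ respectively, and we extend the notation to all vertices by conjugation. Note that $T=Q_\alpha Q_\beta$.

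Lemma~\ref{sub} applies to any $T$-primitive subnormal subgroup of $L\in\B_K$ acting non-trivially on $V$. So no non-trivial subgroup of $T$ is normal in $G$. Hence there are pairs $(\lambda,\delta)$ with $\lambda\in\alpha^G$ and $Z_\lambda\not\leq Q_\delta$. Those of minimal distance $b$ are called \emph{critical}, and $b\geq2$. We fix a critical pair $(\alpha,\delta)$ with path $\alpha,\beta,\alpha+2,\dots,\delta-1,\delta$.

\subsection{The natural module}

\begin{lemma}\label{odd}
If $b$ is odd, then $S$ contains an offender $N$ on $V$ with $[V,N]\leq V_0\leq C_V(N)$.
\end{lemma}

\begin{proof}
The groups $V_\beta\leq Q_{\delta-1}$ and $V_\delta\leq Q_{\alpha+2}$ are elementary abelian and act quadratically on each other.

\step{1}{$V_\beta$ is generated by the groups $Z_\lambda$, with $\lambda$ adjacent to $\beta$, for which $|V_\delta:V_\delta\cap G_\lambda|\leq k$.}
This is clear if $\wt{K_1}$ is a Bender group. Otherwise put $Y=V_\beta/[V_\beta,Q_\beta]$. For each hyperplane $F$ of $V_\delta$ put $D_F=[C_{\wt{K_1}}(F),V_\delta]$. These groups commute with each other, because $V_\delta$ centralizes $\Phi(\wt{K_1})$. By quadratic action $[Y,F,D_F]=1$, so $[Y,D_F,F]=1$. Hence $[Y,D_F,D_{F'}]=1$ for $F'\neq F$.

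Let $Y_0\leq Y$ be generated by the conjugates of $Z_{\alpha+2}$ under $C_{\wt{K_1}}(V_\delta)$. Then $Y_0\prod_F[Y_0,D_F]$ is $K_1$-invariant, so it equals $Y$. As $Q_\beta$ normalizes each $Z_\lambda$, (1) follows.

\medskip
So we may choose the critical pair such that $N=V_\delta\cap G_\alpha$ has index at most $k$ in $V_\delta$. Choose a neighbour $\mu$ of $\delta$ such that $V_1=V\cap G_\mu$ satisfies $1<|V:V_1|\leq k$. In the solvable case $\mu$ exists by coprime action. By Lemma~\ref{K1}(c),
$$[V_1,Z_\mu]\leq C_{Z_\mu}(V)\leq Z_\delta.$$
Suppose $N=V_\delta$. As $Z_\mu$ centralizes $V_0$, it is an offender on $V$. By Theorem~\ref{FF}, $C_V(Z_\mu)=V_0\geq[V,Z_\mu]$, as required. So assume $N\neq V_\delta$. Then $[V,N]\leq V\cap V_\delta\leq V_0$, again by Lemma~\ref{K1}(c).

\step{2}{$Z_\beta\cap Z_\delta=1$.}
As $V_\beta=Z_{\alpha+2}[V_\beta,K_\beta]$, the subgroup $[V_\beta,K_\beta]$ of $K_\beta^\flat$ is not contained in $Q_\delta$. So its normal closure in $K_\delta Q_{\delta-1}$ contains $K_\delta$. The same holds with $\beta$ and $\delta$ interchanged. An involution in $Z_\beta\cap Z_\delta$ would centralize both $K_\beta Q_{\alpha+2}$ and $K_\delta Q_{\delta-1}$. This contradicts Lemmas~\ref{lev}(b) and~\ref{drop}.

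\medskip
Suppose $k=2$. By (2), $N\cap Z_\mu$ centralizes $V_1$. If it does not centralize $V$, it is the required offender. Otherwise $|V/V_0|=2$, and $K_1^\flat$ is the required offender.

Suppose $k>2$. Then $V_1=V\cap Q_\delta$, and every neighbour of $\delta$ other than $\delta-1$ can serve as $\mu$. So $[V_1,N]=1$ by (2). We may assume that $N$ is not an offender. Then $|V_\delta/C_{V_\delta}(V)|<k^2$. By Lemma~\ref{small}, $\wt{K_1}\cong SL_2(k)$, and $K_1$ has only one non-central chief factor in $V_\beta$.

Put $Y=V_\beta/C_{V_\beta}(K_1)$ and $X=O_2(K_1)$, and let $\wh V$ be the image of $V$ in $Y$. Then $[Y,K_1]$ is irreducible and $Y=\wh V[Y,K_1]$. The submodule $[Y,X]=[\wh V,X]$ is centralized by $R_0$, so it is trivial. Hence $\wh V$ is centralized by the Sylow $2$-subgroup $XR_0$ of $K_1R_0$. By Gasch\"utz's theorem, $Y=[Y,K_1]$.

We now have $1\neq[V_\beta,X]\leq V_0$. Let $N_1/C_X(V_\beta)$ be an irreducible $K_1$-submodule of $X/C_X(V_\beta)\leq Hom(Y,V_0)$. Commutation, followed by a suitable linear form on $V_0$, is a non-degenerate pairing of this module with $Y$. So $|N_1/C_{N_1}(V)|\geq|\wh V|=|V/V_0|$, and $N_1$ is the required offender.
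\end{proof}

\begin{proposition}\label{nat}
The group $L:=L^*$ satisfies $L/O_2(L)\cong SL_2(q)'$ for some $q$, and $V$ is the natural module of order $q^2$. Moreover $V_0=C_V(U)$, where $U$ is the Sylow $2$-subgroup of $SL_2(q)$ lying in $\ov S$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{FF} to $\ov M$ and $V$. If $b$ is even, then $V$ and $Z_\delta$ are offenders on each other, and $Z_\delta$ centralizes $V_0\leq Z_{\alpha+2}$. Together with Lemma~\ref{odd}, this shows that $V_E\not\leq V_0$ for some $E\in\E$. So $K_1^\flat$ does not centralize $\<E^S\>$, which is therefore the image of some $L\in\B_K$. As $C_V(L)=1$, the group $S$ is transitive on $\E$, and $V$ is the direct product of the natural modules $V_E$.

Take $u\in Q$ with $1\neq\ov u\in Z(\ov S)$. It acts non-trivially on each $E\in\E$, and it centralizes $C_L(V)/O_2(L)$. If $E_0$ is the preimage of $E$ in $L$, we write $E$ also for the lift $O^2([E_0,u])$. These lifts are permuted by $S$ and generate $L$.

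\step{1}{$T$ is transitive on $\E$.}
Apply Lemma~\ref{sub} to a $T$-primitive subnormal subgroup of $\<E^T\>$ which acts non-trivially on $V$. We get $C_V(\<E^T\>)=1$, and this gives (1).

\step{2}{$Z_E\leq V_0$ for all $E\in\E$.}
Assume not. By (1) and Lemma~\ref{odd}, no $Z_E$ lies in $V_0$, and $b$ is even. As $Z_\delta\leq T$, the group $\ov T$ contains all the $U_E$. So $B$ normalizes $\prod Z_E$. Let $W$ be the normal closure of this product in $P_1$.

If $\lambda,\mu\in\alpha^G$ have distance at most $b$, then $Z_\lambda$ and $Z_\mu$ commute or are offenders on each other. Hence $W$ is centralized by every $Z_\mu$, $\mu\in\alpha^G$, with $d(\mu,\beta)<b$. In particular $[W,Z_\delta]=1$.

Let $V'$ be one of the natural factors of $Z_\delta$ with $Z'=[V,V']\neq1$. Then $V'$ induces an offender of order $q$ on $V$, that is, some $U_E$. Take $x\in E$ not normalizing $U_E$. By the last paragraph, $W^x$ centralizes $V$ and $Z_{\delta-2}$. So $W^x\leq Q_{\delta-2}\leq G_{\delta-1}$. It centralizes $Z'\not\leq Z_{\delta-1}$, so $W^x\leq G_\delta$ by Lemma~\ref{K1}(c). Therefore $[W^x,V']\leq Z'\leq V$.

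Thus $W^xV$ is normalized by $\<T^x,V'\>$, which equals $LT$ by (1). Then $LT$ normalizes $[WV,Q_\alpha]=[W,Q_\alpha]$. This subgroup of $W$ is centralized by $V'$, and hence by $L$. So it is trivial. Now $K_1\leq\<Q_\alpha^{P_1}\>$ centralizes $W$, a contradiction. This proves (2).

\medskip
By (2), $K_1^\flat$ normalizes each $E$. We have $K_1\to E$ for some $E$, and $E\to K_1$ for some $E$. By (1), both hold for all $E$. If $F\in\E$ were different from $E$, then $Z_F$ would be centralized by $E$ and $K_1$. So $|\E|=1$ and $V_0=Z_E$. Finally, $K$ centralizes $V_0\unlhd S$. So $\ov{K^\flat}\leq U$, and hence $L^*=L$.
\end{proof}

\subsection{The solvable case}

\begin{proposition}\label{rank}
If $K$ is solvable, then $q=2$ and $\wt T$ has $2$-rank $1$.
\end{proposition}

\begin{proof}
We now have $R_0=L^\flat$ and $T=Q_\beta L^\flat$. Put $C_0=N(V_0)$, so that $P\leq C_0$.

\step{1}{If $b$ is even, then $|\wt T|=2$ and $q=2$.}
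Here $Z_{\delta-1}=[V,Z_\delta]=V_0$. So $Z_\delta$ is conjugate to $V$ in $N_G(V_0)$. By Robinson's theorem it is conjugate to $V$ in $N_\F(V_0)$, and hence $Z_\delta\leq W:=\<V^{C_0}\>$. The group $O_2(C_0)$ is normalized by $L\cap C_0$, so $[V,O_2(C_0)]\leq V_0$. It follows that $W\leq O_2(C_0)\leq Q_\beta$, that $\Phi(W)\leq V_0$, and that $\ov W=U$. Any two distinct $L$-conjugates of $W$ generate a group containing $L$.

Fix $x\in L\setminus C_0$, and put $X=(W\cap R)(W^x\cap R)$ and $I=W\cap W^x$. Then $L^\flat\leq X\leq Q_\alpha$, the group $X/I$ is elementary abelian, and $[I,L]\leq V$. So $\wt T$ is elementary abelian, and by irreducibility $|\wt T|=2$.

Let $\wh X$ be the quotient of $X/I$ by the fixed points of $L$. It is non-trivial, since $L^\flat\neq V$. An element of $X\cap Q_{\delta-1}$ centralizes $Z_\delta$ modulo $V_0$, so its image in $\wh X$ is fixed by $W$. If $b=2$, then $W$ therefore centralizes a hyperplane of $\wh X$, and $q=2$.

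Let $b\geq4$. As $L$ does not normalize $V_\beta\leq X$, there is $w\in V_\beta$ with $\wh w\neq1$. Let $g\in L\setminus C_0$. Then $w^g\in Q_{\delta-2}$. Otherwise a neighbour of $\beta^g$ would form a critical pair with $\delta-2$, and $V_0^g=Z_{\delta-3}$ would centralize $Z_\delta$. Also $w^g\notin Q_{\delta-1}$, since $\wh w^g$ is fixed by $W^g$ but not by $L$.

Hence $\wh w^g\wh w^h$ is fixed by $W$ for all $g,h\in L\setminus C_0$. By conjugation, for arbitrary $g,h\in L$ it is fixed by each $L$-conjugate of $W$ other than $W^g$ and $W^h$. If $q>2$, this forces $\wh w^g=\wh w^h$ for all $g,h$, which is absurd. So (1) holds.

\step{2}{If $b$ is odd, then $q=2$.}
Refer to the proof of Lemma~\ref{odd}. If $N\neq V_\delta$, the offender found there centralizes a hyperplane of $V$. If $N=V_\delta$ and $q>2$, then $[V,Z_\mu]=[V_1,Z_\mu]\leq Z_\delta$. So $V$ normalizes $Z_\mu$, contrary to $V\not\leq G_\mu$.

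\medskip
From now on assume that $b$ is odd and $\wt T$ has $2$-rank $m\geq2$. Then $V_0=Z$ has order $2$ and $[V_\beta,Q_\beta]=Z$. Write $Y=V_\beta/Z$, and use hats for images in $Y$. The centre of $\wt T$ is cyclic. Its involution $\tau$ lies in $\wt T'$ and inverts $\wt{K_1}/\Phi(\wt{K_1})$.

Let $\beta=\beta_1,\beta_2,\beta_3$ be the neighbours of $\alpha$, and put $X_i=Q_\alpha\cap Q_{\beta_i}$. Then $L^\flat\leq X_1X_2$, so $X_2$ and $X_3$ cover $\wt T$. Hence some $y\in X_2\cap X_3$ maps to $\tau$. The group $I=V_{\beta_1}\cap V_{\beta_2}$ satisfies $[I,LT]\leq V\leq I$. So it is the intersection of any two of the $V_{\beta_i}$, and $\tau$ centralizes $\wh I$.

\step{3}{Let $b\geq5$ and $w\in V_{\beta_2}\setminus I$. Then the stabilizer of $wV_\beta$ in $P_1$ lies in $B$.}
The stabilizer contains $X_2$. If it is not in $B$, then it covers $\wt{P_1}$. So $D=\<w^{Q_\beta}\>V_\beta$ is normal in $P_1$. It lies in the abelian group $V_{\beta_1}V_{\beta_2}V_{\beta_3}$. Thus $y$ centralizes $D/V_\beta$, and hence so does $K_1$.

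Therefore $x\mapsto\wh{[w,x]}$ is a $K_1X_2$-homomorphism from $K_1^\flat$ to $Y$. Its image is a $\wt{P_1}$-submodule $Y_0=[Y_0,K_1]$. The subgroup $K_1^\flat\cap Q_\alpha$ is mapped into $\wh I$. For $t\in K_1^\flat\setminus Q_\alpha$ we have $[w,t]=ww^t\notin I$, with $w^t\in V_{\beta_3}$. So $Y_0\neq1$ and $[Y_0,\tau]\leq\wh V$. Hence $K_1$ induces a group of order $3$ on $Y_0$. This gives $|\wt T|=2$, a contradiction.

\step{4}{$[Y,\tau]\leq\wh I$.}
Put $D=[V_\beta,V_\delta]$. Suppose $D\leq V_{\delta-2}$, as is the case if $b=3$. Conjugating $(\delta-1,\delta)$ to $(\alpha,\beta)$, we see that $C_{\wt T}(Y/\wh I)\neq1$. This normal subgroup contains $\tau$. So assume $D\not\leq V_{\delta-2}$ and $b\geq5$.

We claim that there are $t\in V_\delta$ and a vertex $\gamma$ at distance $2$ from $\beta$ such that each $w\in V_\gamma$ with $[w,t]\in D$ lies in $V_\beta$. If $V_\delta\not\leq Q_\beta$, take $t\notin Q_\beta$, let $\gamma$ be adjacent to a neighbour of $\beta$ moved by $t$, and use (3). If $V_\delta\leq Q_\beta$, then $D=Z$, and we take $t\notin Q_\alpha$ and $\gamma=\beta_2$.

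The group $F=V_\gamma V_\beta$ is elementary abelian and lies in $G_{\delta-2}$. It centralizes an element of $D\setminus V_{\delta-2}$. By (3) it fixes $\delta-1$, and then it fixes $\delta$. Now $|F:V_\beta(F\cap Q_\delta)|\leq2^{m-1}$ and $[F\cap Q_\delta,t]\leq Z_\delta$. So $|F:V_\beta C_F(t)|\leq2^m$, and the claim gives $|Y:\wh I|\leq2^m$.

By Thompson's dihedral lemma, $\tau$ inverts an elementary abelian subgroup of rank $m$ in $\wt{K_1}$. This subgroup is faithful on $Y$, so $|[Y,\tau]|\geq2^m$. Hence $\wh I=C_Y(\tau)$, and (4) follows.

\step{5}{$[Y,K_1]$ has order $16$, and $P_1$ induces $S_3\wr C_2$ on it.}
By (4), $[Y,\tau,T]\leq\wh V$, and $|\wh V|=2$. The group $\wt T$ has a normal four-group, or is dihedral or semidihedral. So there are an involution $e\neq\tau$ and an element $s$ in $\wt T$ with $e^s=e\tau$. Put $D_1=[C_{\wt{K_1}}(e),\tau]$ and $D_2=D_1^s$. Then $\wt{K_1}=D_1D_2$ and $[D_1,D_2]=1$. Put $Y_0=[Y,D_1,D_2]$.

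If $Y_0=1$, then $[Y,K_1]=[Y,D_1]\times[Y,D_2]$. Commutation with $s$ embeds $[Y,D_1,\tau]$ into $\wh V$. So both factors have order $4$.

If $Y_0\neq1$, then $1\neq[Y_0,e,\tau]\leq\wh V$, so $Y_0=Y$. Moreover $\tau$ is a transvection on $[Y,e]$, where $D_1$ has no fixed points. So $|[Y,e]|=4$. Thus $D_1$, and likewise $D_2$, induces a group of order $3$ on $Y=\<[Y,e]^{D_2}\>$. Since $e$ inverts the latter group, $|Y|=16$. As $\wt T$ is non-abelian, (5) follows in both cases.

\medskip
Write $[Y,K_1]=Y_1\times Y_2$ according to the wreath product. By (4) there is $x\in I$ with $\<\wh x\>=[Y_1,\tau]$. Then $[\wh x,T]=\wh V$, so $\wh V$ projects non-trivially to $Y_2$. Also $[x,Q_\alpha]=V$, so $C_{LT}(x)$ contains an element $d$ of order $3$. Put $L_0=O^2(C_{LT}(x))$.

We have $[x,y]\in Z_{\beta_2}\cap Z_{\beta_3}=1$ and $y^d\in X_1$. So $[y,d]$ lies in $L_0^\flat$ and maps to $\tau$. Let $K_0$ be generated by the elements of odd order in the preimage of $[C_{\wt{K_1}}(Y_1),\tau]$. Then $K_0$ centralizes $x$, and $L_0\to K_0$. As $K_0$ does not centralize $V$, Lemma~\ref{cen} gives $K_0^\flat\not\leq Q_\alpha$. So $K_0\to L_0$. Both groups centralize $x$, contrary to Corollary~\ref{link}.
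\end{proof}

\section{The classification}

Propositions~\ref{orth} and~\ref{nat} apply to every $P\in\mathcal P$. So $M$ has a normal subgroup $L$, independent of $P$, for which $V$ is a natural module of order $q^2$ or an orthogonal module of order $q^4$. The subgroup $V_0$ has order $q$ and is also independent of $P$. Put $C_0=N(V_0)$. Then $M=L(M\cap C_0)$.

For every $P\in\mathcal P$, the group $O^2(P)$ centralizes $V_0$ and is linked with $L$. Hence a parabolic subgroup $H$ with $L^\flat\leq O_2(H)$ lies in $M$. If $V$ is orthogonal, then $V\leq O_2(H)$ already suffices.

\begin{proposition}\label{BN}
$(M,C_0)$ is a weak BN-pair.
\end{proposition}

\begin{proof}
We distinguish three cases.

\step{1}{The assertion holds if every solvable parabolic subgroup lies in $M$.}
Choose $N\in\B(C_0,O_2(C_0))$ with $L^\flat\not\leq O_2(NS)$. Then $N\not\leq M$, so $N$ is not solvable. Let $N_1,\dots,N_n$ be the perfect subnormal subgroups corresponding to its components. The groups $H_j=O^2(N_{N_j}(S\cap N_j))$ lie in $M$. By Lemma~\ref{Gold}, the components are Bender groups or $J_1$.

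In the first case put $F_j=N_j$. In the second case let the $F_j$ correspond to the factors $A_5$ in the centralizers of an $S$-orbit of involutions $t_j\in U_j$. In both cases $F_1\cdots F_nS\in\mathcal P$. So $F_1$ is linked with $L$, and $N$ centralizes $V_0$.

Put $H=L\cap C_0$. As $H_j=O^2(H_j)$ centralizes $V_0$, it induces inner automorphisms on $L/O_2(L)$. So $[H,H_j]\leq O_2(H)$. Therefore $H$ normalizes $N_j$, and in the case of $J_1$ it induces a subgroup of $U_j$. Thus $B_0=N_{M\cap C_0}(F_1)$ contains $H$, as well as $F_1\cap M$, $O_2(M)$ and $O_2(C_0)$. Hence $(LB_0,F_1B_0)$ is a weak BN-pair.

In each amalgam of Theorem~\ref{DS} with a non-solvable member $G_i$, the group $O^2(G_i^*)$ contains a Sylow $2$-subgroup of $F^*(X)$, and $X/F^*(X)$ has cyclic Sylow $2$-subgroups. So $L^\flat\leq F_1$. By Lemma~\ref{Gold} this forces $N=F_1$. Then $S\leq B_0$ and $S/(S\cap N)$ is cyclic, so $N$ has no other conjugate in $C_0$. Now $C_0=N\,N_{C_0}(S\cap N)$, and the second factor lies in $M$ because $L^\flat\leq S\cap N$. Thus $LB_0=M$ and $F_1B_0=C_0$.

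\medskip
From now on we choose $P\in\mathcal P$ solvable. By Propositions~\ref{orth} and~\ref{rank} we have $q=2$, so $V_0=Z$ and $C_0=C$.

\step{2}{The assertion holds if $V$ is orthogonal.}
We use the notation of Section~\ref{b1}. As $L\cap C$ normalizes $Q$, we have $\ov Q\in Syl_2(\ov L)$. So $Q\cap V=V^-$, and $Q$ contains $\<(V^-)^{P_1}\>$. If $V\leq X\leq R$ and $[X,L]\leq V$, then $X=V$, since $H^1(\ov L,V)=0$ and $C_S(L)=1$.

Suppose $L^\flat=V$. Then $R=V$, so $Q=V^-A\cong2^{1+4}_+$ and $C/Q\leq S_3\wr C_2$. Since $[Q,V]$ is elementary abelian, $[O_3(C/Q),V]$ has order $3$. So $KVQ\unlhd C$ and $KVQ/Q\cong S_3$.

Suppose $L^\flat\neq V$, so that $\wt{P_1}\cong SU_3(2)$. Then $X=(R\cap Q_1)V$ is normal of index $4$ in $R\cap T$, and $[X,A]\leq V$. Take $g\in L$ with $\ov L=\<\ov A,\ov{A^g}\>$. Then $L$ centralizes $(X\cap X^g)/V$. So $|R\cap T|\leq2^8$ and $|Q|\leq2^7$. By Proposition~\ref{orth}, $Q$ is extraspecial of order $2^7$, and $SU_3(2)\leq C/Q\leq O_6^-(2)$. As $C$ is a $\G$-group, $C/Q$ lies in the maximal subgroup $3^{1+2}{:}GL_2(3)$. So $P_1\unlhd C$.

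In both cases $C=K_1N_C(VQ)$ and $N_C(VQ)=M\cap C$. This gives (2).

\step{3}{The assertion holds if $V$ is natural.}
The group $LB$ has characteristic $2$, since its elements of odd order centralizing $C_T(V)$ centralize $T$. By Proposition~\ref{rank}, Theorem~\ref{vB} applies to $(LB,P_1)$. The exceptional case there is excluded by Lemma~\ref{K1}(a). As $V\leq Q_1$, the group $X$ of Theorem~\ref{DS} is $G_2(2)'$, $G_2(2)$, $M_{12}$, $Aut(M_{12})$, ${}^2F_4(2)'$ or ${}^2F_4(2)$. Note that $V\leq Q\leq Q_1$ and $[V,Q]=Z$. It suffices to show that $C=K_1S$.

In the first four amalgams, $L^\flat\cong C_4\times C_4$ and $\wt{P_1}\cong S_3$. So $L^\flat\cap Q_1=V[L^\flat,Q]\leq Q$, and hence $K_1^\flat\leq Q$. In the first two, $K_1^\flat V\cong C_4\circ Q_8$, and $Q_1$ is this group or $2^{1+4}_+$. In the other two, $K_1^\flat\cong2^{1+4}_+$ is characteristic of index at most $2$ in $Q_1$. Thus $C$ has a self-centralizing normal subgroup $Q_0\geq K_1^\flat V$ isomorphic to $C_4\circ Q_8$ or $2^{1+4}_+$.

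If $C\neq K_1S$, then $Q_0\cong2^{1+4}_+$ and $9$ divides $|C|$. Take $g\in L\setminus C$. As $|L^\flat Q_0:Q_0|=2$, the group $I=Q_0\cap Q_0^g$ has order $8$. It is elementary abelian and normalized by $L$. It is one of the six such subgroups of $Q_0$, so $N_C(I)$ induces on $I$ the full stabilizer of $Z$. Hence $N(I)$ involves $L_3(2)$, a contradiction.

In the last two amalgams, $\wt{P_1}\cong Sz(2)$ and $|Q_1:K_1^\flat|\leq2$. Moreover $\Phi(K_1^\flat)=\<V^{P_1}\>$, and the Frattini quotient of $K_1^\flat$ is irreducible of order $16$. As $[V,Q]\neq1$, we get $K_1^\flat\leq Q$. So $C/Q$ embeds in $GL_5(2)$. It is a $\G$-group involving $Sz(2)$ with trivial $O_2$, and therefore embeds in $\Gamma L_2(4)$.

Hence $K=K_1$, the group $S$ normalizes a Sylow $5$-subgroup of $C/Q$, and $C/Q\leq\Gamma L_1(16)$. If $3$ divides $|C|$, then $L^\flat$ inverts $O_3(C/Q)$. This gives another solvable member of $\mathcal P$, which must lead to one of the first four amalgams. But then $|L^\flat Q/Q|=2$, whereas $|\wt T|=4$. So $C=K_1S$.
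\end{proof}

\noindent\textit{The proof of Theorem~\ref{T1}.} Suppose no proper saturated subsystem contains all parabolics. As $O_2(\F)=1$, no parabolic subgroup contains all the others. By Proposition~\ref{nc} we may assume Hypothesis~\ref{Hyp}.

By Proposition~\ref{BN} and Lemma~\ref{ident}, the system $\F_0=\<\F_S(M),\F_S(C_0)\>$ is saturated. If $q>2$, the same lemma shows that $S$ induces inner automorphisms on $\ov L$. So $V_0=Z$ and $C_0=C$ in all cases. Now $N(S)$ and the non-central irreducible subgroups lie in $M$, while the central ones lie in $C$. Hence $\F_0$ contains every parabolic, and $\F=\F_0$. \hfill$\square$

\bigskip

\noindent\textit{The proof of Theorem~\ref{T2}.} Let $\F$ be minimal. In the second case of Theorem~\ref{T1}, Lemma~\ref{ident} gives (c) or (e).

In the first case we apply Henke's theorem \cite[Theorem 3]{H11}. It states that $\F\cong\F_S(G)$, where $G$ is one of the following:
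\begin{itemize}
\item a group in (a) with $|S|\geq16$, or a group in (b);
\item $Aut(A_6)$, $Aut(L_3(3))$ or $J_3$;
\item an extension of $L_3(q)$ or $Sp_4(q)$ by automorphisms, of degree twice an odd number.
\end{itemize}
In the last case $G$ contains no involutory field automorphism, as in the proof of Lemma~\ref{ident}. So (d) holds.

Conversely, let $G$ be one of the listed groups. All its $2$-local subgroups are $\G$-groups. In (c) this follows from the Borel--Tits theorem. In (d) one uses in addition that the centralizer in $G_0$ of an outer involution lies in a parabolic subgroup or is of type $SL_2(q)$, $U_3(\sqrt q)$ or $Sz(q)$. In (a) and (b) the $2$-local subgroups are solvable. In (e) their only possible non-abelian composition factor is $A_5$.

So the local subsystems of $\F_S(G)$ are solvable. The system itself is not solvable, since $G$ is not a $\G$-group. Hence $O_2(\F_S(G))=1$, and $\F_S(G)$ is minimal. \hfill$\square$

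\begin{thebibliography}{99}
\bibitem{A11} M. Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. 209 (2011).
\bibitem{A16} M. Aschbacher, N-groups and fusion systems, J. Algebra 449 (2016), 264--320.
\bibitem{AS} M. Aschbacher, S. D. Smith, \emph{The classification of quasithin groups I}, Amer. Math. Soc., 2004.
\bibitem{Ba} B. Baumann, \"Uber endliche Gruppen mit einer zu $L_2(2^n)$ isomorphen Faktorgruppe, Proc. Amer. Math. Soc. 74 (1979), 215--222.
\bibitem{vB} M. van Beek, Rank $2$ amalgams and fusion systems, arXiv:2210.01013.
\bibitem{Ch} A. Chermak, Fusion systems and localities, Acta Math. 211 (2013), 47--139.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of finite groups}, Oxford Univ. Press, 1985.
\bibitem{DS} A. Delgado, B. Stellmacher, Weak $(B,N)$-pairs of rank $2$, in: \emph{Groups and graphs: new results and methods}, Birkh\"auser, 1985.
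\bibitem{Fan} P. S. Fan, Amalgams of prime index, J. Algebra 98 (1986), 375--421.
\bibitem{Go74} D. M. Goldschmidt, $2$-fusion in finite groups, Ann. of Math. 99 (1974), 70--117.
\bibitem{Go80} D. M. Goldschmidt, Automorphisms of trivalent graphs, Ann. of Math. 111 (1980), 377--406.
\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups}, Numbers 2 and 3, Amer. Math. Soc., 1996 and 1998.
\bibitem{HT} M. Hayashi, Y. Tanaka, On a finite simple group all of whose $2$-local subgroups are solvable, J. Algebra 210 (1998), 365--384.
\bibitem{H11} E. Henke, Minimal fusion systems with a unique maximal parabolic, J. Algebra 333 (2011), 318--367; arXiv:1007.2159.
\bibitem{H19} E. Henke, Subcentric linking systems, Trans. Amer. Math. Soc. 371 (2019), 3325--3373.
\bibitem{HS} E. Henke, E. Salati, Large subgroups of fusion systems and localities, arXiv:2603.29607.
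\bibitem{KS} H. Kurzweil, B. Stellmacher, \emph{The theory of finite groups}, Springer, 2004.
\bibitem{MPS} U. Meierfrankenfeld, G. Parmeggiani, B. Stellmacher, Baumann-components of finite groups of characteristic $p$, general theory, J. Algebra 515 (2018).
\bibitem{MS} U. Meierfrankenfeld, B. Stellmacher, The general FF-module theorem, J. Algebra 351 (2012), 1--63.
\bibitem{MSS} U. Meierfrankenfeld, B. Stellmacher, G. Stroth, \emph{The local structure theorem for finite groups with a large $p$-subgroup}, Mem. Amer. Math. Soc. 242 (2016).
\bibitem{RV} A. Ruiz, A. Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, Math. Z. 248 (2004), 45--65.
\bibitem{St} B. Stellmacher, An application of the amalgam method: the $2$-local structure of N-groups of characteristic $2$ type, J. Algebra 190 (1997), 11--67.
\bibitem{Th} J. G. Thompson, Nonsolvable finite groups all of whose local subgroups are solvable, Bull. Amer. Math. Soc. 74 (1968), 383--437.
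\end{thebibliography}

\end{document}
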